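# The sharp mass threshold for the parabolic–parabolic Keller–Segel system with critical diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet and Laurençot proved that the parabolic–parabolic Keller–Segel system in $\mathbb R^d$, $d\ge3$, with diffusion exponent $m=2-2/d$ has global weak solutions when the mass satisfies $M<M_c$. We prove global existence at $M=M_c$ for the same class of data, without symmetry assumptions. The solutions are bounded uniformly in time, and satisfy an energy-space estimate whose constant depends only on $d$. We also prove that, in every dimension $d\ge3$, regular radial data with negative energy have no global weak solution. Thus global existence holds for all data of mass $M$ if and only if $M\le M_c$.

## 1. Introduction

Let $d\ge3$, $m=2-2/d$, $\tau>0$ and $\alpha\ge0$. We study
$$
u_t=\operatorname{div}j,\qquad j=\nabla u^m-u\nabla v,\qquad \tau v_t=\Delta v-\alpha v+u\qquad\text{in }\mathbb R^d. \tag{1}
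$$
Write $S=(-\Delta)^{-1}$, let $C_{\rm HLS}$ be the best constant in $\int uSu\le C_{\rm HLS}\|u\|_m^m\|u\|_1^{2/d}$, and put
$$
\chi_c=\frac{2}{(m-1)C_{\rm HLS}},\qquad M_c=\chi_c^{d/2}.
$$
In [BL] the mass is $1$ and the drift is $\chi u\nabla v$. Passing to $\chi^{d/2}(u,v)(\chi^{(d-2)/2}t,x)$ gives (1) with mass $M=\chi^{d/2}$ and another value of $\tau$. So $M\le M_c$ means $\chi\le\chi_c$.

Data are **admissible** if $0\le u_0\in L^1((1+|x|^2)dx)\cap L^m$, $M=\int u_0>0$ and $v_0\in H^1$. They are **regular** if also $u_0\in L^\infty$ and $v_0\in H^2\cap W^{2,\infty}$. As in [BL], a **weak solution** on $[0,T]$ satisfies:

- $u\ge0$, $\int u(t)=M$, $u\in L^\infty(0,T;L^1((1+|x|^2)dx)\cap L^m)$ and $u^{m/2}\in L^2(0,T;H^1)$;
- $v\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$, $v(0)=v_0$, and the equation for $v$ holds a.e.;
- $\int\xi\,(u(t)-u_0)+\int_0^t\!\int j\cdot\nabla\xi=0$ for all $t\le T$ and $\xi\in C_c^\infty$.

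Set
$$
E[u,v]=\int\Big(\frac{u^m}{m-1}-uv+\frac{|\nabla v|^2+\alpha v^2}{2}\Big),\qquad
\mathcal H[u,v]=\|u\|_m^m+\|\nabla v\|_2^2+\alpha\|v\|_2^2 .
$$

### Previous results

Blanchet and Laurençot [BL, Theorem 1] proved that *all admissible data with $M<M_c$ have a global weak solution*. Their bound on $\mathcal H$ degenerates like $(M_c-M)^{-1}$, and they left $M\ge M_c$ open. Laurençot and Mizoguchi [LM] proved that radial solutions with negative energy blow up in finite time when $d\in\{3,4\}$ and $\alpha>0$.

Global existence at the critical mass is known for the parabolic–elliptic equation [BCL]. Hosono [H] recently proved it for general data for the fully parabolic system with $d=2$, $m=1$. For (1), to my knowledge, the case $M=M_c$ was open in every dimension, and the optimality of $M_c$ was open for $d\ge5$ and for $\alpha=0$.

### New results

**Theorem 1.** For all admissible data with $M\le M_c$, system (1) has a global weak solution such that
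$$
\sup_{t\ge0}\mathcal H[u(t),v(t)]\le C_d\,\mathcal H[u_0,v_0], \tag{2}
$$
where $C_d$ depends only on $d$. Moreover, $\sup_{t\ge t_0}\|u(t)\|_\infty<\infty$ for every $t_0>0$. For regular data the weak solution is unique, and one can take $t_0=0$.

**Theorem 2.** Regular radial data with $E[u_0,v_0]<0$ have no global weak solution. For every $M>M_c$ there are such data of mass $M$ with $0\le u_0,v_0\in C_c^\infty$.

**Corollary.** For every $d\ge3$, $\tau>0$ and $\alpha\ge0$, the conclusion of [BL, Theorem 1] holds for all admissible data if and only if $\chi\le\chi_c$.

### Method

At $M=M_c$ the energy permits concentration along rescaled ground states. We exclude this with a second, almost decreasing functional, defined as a maximum over the scale and centre of the ground state. Its derivative is controlled by a localised virial inequality and by the stability theorem of Carlen, Lewin, Lieb and Seiringer [CLLS]. That theorem was applied to the parabolic–elliptic equation in [LY]. Combining modulation with a local virial identity is familiar from mass-critical dispersive equations [MR].

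For Theorem 2 we use a virial inequality, as in [LM], to reach a superlinear differential inequality for $-E$, as in [W]. For $d\ge5$ the error term in the virial inequality grows as the solution concentrates. We control it, with an asymptotically sharp constant, by the same maximisation over scales.

Section 2 uses standard techniques: Moser iteration with maximal regularity (cf. [IY]) and Yudovich's uniqueness argument (cf. [CLM]).

**Notation.** We write $2^*=\frac{2d}{d-2}$, $2_*=\frac{2d}{d+2}$, $\omega=|\mathbb S^{d-1}|$, $X=L^1\cap L^m$ with the sum norm, and
$$
I=\int|x|^2u,\qquad D_1=\int_{\{u>0\}}\frac{|j|^2}{u},\qquad D_2=\tau\|v_t\|_2^2,\qquad D=D_1+D_2 .
$$

## 2. Properties of weak solutions

In this section the mass is arbitrary. For $h\ge0$, the Hölder and Sobolev inequalities give
$$
\|g\,h^{1/d}\|_{2_*}\le\|g\|_2\|h\|_1^{1/d},\qquad \int g^2h^{2/d}\le C\|\nabla g\|_2^2\|h\|_1^{2/d}. \tag{3}
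$$
Let $(u,v)$ be a weak solution on $[0,T]$ and put $z=u^{m/2}$. Then $u=zu^{1/d}$, $\nabla u=\frac2m u^{1/d}\nabla z$ and $\nabla u^m=2z\nabla z$. By (3),
$$
u\in L^2(0,T;W^{1,2_*})\cap L^{r_0}((0,T)\times\mathbb R^d),\qquad r_0=m(1+2/d)>2 .
$$
Hence $j$, $\nabla u\cdot\nabla v$ and $u\Delta v$ are integrable in space-time. In particular, bounded Lipschitz test functions are allowed in the weak formulation.

**Lemma 3.** Let $\beta\in C^1([0,\infty))\cap C^2((0,\infty))$ be convex with $\beta(0)=0$. For $0\le s<t\le T$,
$$
\Big[\int\beta(u)\Big]_s^t+\frac4m\int_s^t\!\!\int u\beta''(u)|\nabla z|^2=-\int_s^t\!\!\int\big(u\beta'(u)-\beta(u)\big)\Delta v ,
$$
provided $\beta(u(s))$ and the integrand on the right are integrable.

*Proof.* Approximate $\beta''$ from below, keeping $\beta(0)$ and $\beta'(0)$ fixed. By monotone and dominated convergence we may assume that $\beta''$ is continuous and supported in some $[0,L]$.

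Let a subscript $\varepsilon$ denote convolution with $(2\varepsilon)^{-d}\exp(-\sum_i|x_i|/\varepsilon)$. Then
$$
\Big[\int\beta(u_\varepsilon)\Big]_s^t+\iint\beta''(u_\varepsilon)\nabla u_\varepsilon\cdot(\nabla u^m)_\varepsilon
=-\iint\beta'(u_\varepsilon)\,(\nabla u\cdot\nabla v+u\Delta v)_\varepsilon .
$$
The first and last terms converge as $\varepsilon\to0$, and $\int\nabla\beta(u)\cdot\nabla v=-\int\beta(u)\Delta v$.

For the middle term put $G=(|\nabla z|^2)_\varepsilon$. The Poincaré inequality for the two-sided exponential measure gives $(z^2)_\varepsilon\le (z_\varepsilon)^2+C\varepsilon^2G$. The form of the kernel gives $|\nabla u_\varepsilon|\le Cu_\varepsilon/\varepsilon$. On $\{u_\varepsilon\le L\}$, the Cauchy–Schwarz and Jensen inequalities therefore give
$$
|\nabla u_\varepsilon|\le C\min(G^{1/2},\varepsilon^{-1}),\qquad |(\nabla u^m)_\varepsilon|\le C(G^{1/2}+\varepsilon G).
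$$
So the middle integrand is bounded by $CG$, which converges in $L^1$. The generalised dominated convergence theorem finishes the proof. ∎

**Lemma 4.**

(a) Suppose $\mathcal H[u,v]\le H$ on $[s,T]$, and let $s<s'<T$. Then
$$
\int_s^T\!\!\int u^{r_0}\le C,\qquad \int_s^T\|\nabla z\|_2^2\le C(1+I(T)),\qquad \|u\|_{L^\infty((s',T)\times\mathbb R^d)}\le C'.
$$
Here $C$ depends only on $d,\tau,\alpha$ and upper bounds for $M,H,T-s$. The constant $C'$ depends also on $s'-s$.

(b) For regular data the weak solution is unique, $u$ is bounded on $[0,T]\times\mathbb R^d$, and $u\in C([0,T];X)$. The functions $E$ and $I$ are absolutely continuous, with
$$
E'=-D,\qquad I'=-2\int x\cdot j,\qquad |I'|\le2\sqrt{ID_1}. \tag{4}
$$

*Proof. Entropy estimates.* For $0<\kappa\le1$ take $\beta_\kappa(u)=(u+\kappa)\log(u+\kappa)-\kappa\log\kappa$. Then
$$
u\log u\le\beta_\kappa(u)\le C(u+u^m),\qquad 0\le u\beta_\kappa'(u)-\beta_\kappa(u)\le u .
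$$
The equation for $v$ gives $\iint|\Delta v|^2\le\iint u^2+\tau H$. So Lemma 3 yields
$$
\int\beta_\kappa(u(T))+\frac4m\iint\frac{u}{u+\kappa}|\nabla z|^2\le C+C\iint u^2 .
$$
By (3) with $g=(z-1)_+$ and $h=u^m$, we have $\int u^{r_0}\le C+C\int_{\{u>1\}}|\nabla z|^2$. Taking $\kappa=1$ and using $u^2\le\delta u^{r_0}+C_\delta u$ proves the first bound. Letting $\kappa\to0$ and using $\int u\log u\ge-C-I$ proves the second.

*Boundedness.* The $L^r$ maximal regularity constant of the heat equation is $O(r)$ for $r\ge2$. Together with heat-kernel smoothing, this gives, for $s\le t<t+\delta<T$ and $\delta\le1$,
$$
\|D^2v\|_{L^r((t+\delta,T)\times\mathbb R^d)}\le Cr\|u\|_{L^r((t,T)\times\mathbb R^d)}+C\delta^{-d}. \tag{5}
$$
For regular data, (5) also holds with $t=\delta=0$ and the last term replaced by a constant independent of $r$.

We may assume $s'-s\le1$. Define
$$
r_n=2+(1+\tfrac2d)^n(r_0-2),\quad \delta_n=2^{-n-2}(s'-s),\quad s_0=s,\quad s_{n+1}=s_n+2\delta_n,
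$$
and $J_n=1+\int_{s_n}^T\!\int u^{r_n}$. Suppose $J_n<\infty$ and put $q=r_n-1$. At some time in $(s_n+\delta_n,s_{n+1})$ we have $\int u^q\le M+J_n/\delta_n$. Apply Lemma 3 with $\beta(u)=u^q$ from that time on. By (5) and Hölder's inequality,
$$
\sup_{[s_{n+1},T]}\int u^q+\int_{s_{n+1}}^T\|\nabla u^{(q+m-1)/2}\|_2^2\le C^{n+1}J_n .
$$
Since $q+m-1+2q/d=r_{n+1}$, (3) gives $J_{n+1}\le(C^{n+1}J_n)^{1+2/d}$. Thus $\log J_n\le Cr_n$, which is the $L^\infty$ bound.

For regular data take all $s_n=0$, and replace the $1$ in $J_n$ by $(1+\|u_0\|_\infty)^{r_n}$. The same iteration bounds $u$ on $[0,T]\times\mathbb R^d$.

*The identities (4).* Let the data be regular. Lemma 3 with $\beta(u)=u^m/(m-1)$ gives
$$
\frac{d}{dt}\int\frac{u^m}{m-1}=-\int\frac{\nabla u^m\cdot j}{u}.
$$
Continuity of $\|u\|_m$, weak continuity and the moment bound imply $u\in C([0,T];X)$. Since $j\in L^2$ in space-time, we also have
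$$
\frac d{dt}\int uv=\int uv_t-\int j\cdot\nabla v,\qquad
\frac12\frac d{dt}\int(|\nabla v|^2+\alpha v^2)=\int(u-\tau v_t)v_t .
$$
Combining these gives $E'=-D$. The statements on $I$ follow by testing with truncations of $|x|^2$.

*Uniqueness.* For two solutions put $\phi=S(u_1-u_2)$, $y=v_1-v_2$ and $e=\|\nabla\phi\|_2^2+\tau\|y\|_2^2$. Both $e$ and $\|\nabla\phi\|_\infty$ are bounded. Dropping the nonpositive term $-\int(u_1^m-u_2^m)(u_1-u_2)$, we get
$$
\tfrac12e'\le-\int\Delta\phi\,\nabla v_1\cdot\nabla\phi+\int(1+u_2)\nabla y\cdot\nabla\phi-\|\nabla y\|_2^2 .
$$
After integration by parts, the first term is at most $C\int|D^2v_1||\nabla\phi|^2$. Hence
$$
e'\le C(1+\|D^2v_1\|_r)\,e^{1-1/r},
$$
with $C$ independent of $r\ge2$. If $e(t_0)=0$, then (5) gives $e(t)^{1/r}\le C\sqrt{t-t_0}$ for $0\le t-t_0\le1$. Letting $r\to\infty$ shows that $e=0$ on an interval of fixed length. Iterating gives $e\equiv0$. ∎

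## 3. Estimates near the ground state

In Sections 3 and 4.1, constants depend only on $d$. So do the rates of the terms $o(1)$, which tend to $0$ as $\varepsilon\to0$.

Let $\mathcal G[u]=\frac1{m-1}\int u^m-\frac12\int uSu$. Then
$$
E[u,v]=\mathcal G[u]+\tfrac12\|\nabla(Su-v)\|_2^2+\tfrac\alpha2\|v\|_2^2,\qquad
\mathcal G[u]\ge\frac{1-(\|u\|_1/M_c)^{2/d}}{m-1}\|u\|_m^m. \tag{6}
$$
We use two known results.

**Ground states** [BCL, Proposition 3.5]. The functions $0\le\rho\in X$ with mass $M_c$ and $\mathcal G[\rho]=0$ are exactly
$$
U_p(x)=\ell^{-d}U\big((x-a)/\ell\big),\qquad p=(\ell,a)\in(0,\infty)\times\mathbb R^d .
$$
Here $U\in C^1$ is radial and nonincreasing, with support $\overline{B_1}$. The function $h=\frac m{m-1}U^{m-1}$ is the positive radial solution of
$$
-\Delta h=\big(\tfrac{m-1}m h\big)^{d/(d-2)} \tag{7}
$$
in $B_1$ that vanishes on $\partial B_1$.

**Stability** [CLLS, Theorem 1, with exponents $m$ and $d-2$]. If $0\le\rho\in X$ has mass $M_c$, then
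$$
\inf_p\|\rho^{m/2}-U_p^{m/2}\|_2^2\le C\,\mathcal G[\rho]. \tag{8}
$$

Put $p_0=(1,0)$, $V=SU$, $V_p=SU_p$ and
$$
\Psi(x)=(d-2)V+x\cdot\nabla V=\int_{|x|}^\infty sU(s)\,ds .
$$
Thus $\Psi\ge0$ is supported in $\overline{B_1}$, and $\nabla\Psi=-xU$.

**Lemma 5.** Suppose $\rho\ge0$, $\int\rho\le M_c$, $\frac12\le\|\rho\|_m/\|U\|_m\le2$, and $\mathcal G[\rho]$ is sufficiently small. Then there is $p=(\ell,a)$ with $C^{-1}\le\ell\le C$ and
$$
\Big(M_c-\int\rho\Big)+\|\rho^{m/2}-U_p^{m/2}\|_2^2+\|\rho-U_p\|_X^2\le C\,\mathcal G[\rho].
$$

*Proof.* The first term is bounded by (6). Put $s=M_c/\int\rho\ge1$. Then $s-1\le C\mathcal G[\rho]$ and $\mathcal G[s\rho]\le s^m\mathcal G[\rho]$, so (8) applied to $s\rho$ bounds the second term. (If $\mathcal G[\rho]=0$, then $\rho$ is itself some $U_p$.) The identity $\|U_p\|_m^m=\ell^{2-d}\|U\|_m^m$ then bounds $\ell$.

The pointwise inequality
$$
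|\rho-U_p|\le\tfrac2m|\rho^{m/2}-U_p^{m/2}|\,(\rho+U_p)^{1-m/2}
$$
and Hölder's inequality give the $L^m$ bound. Finally, $\int\rho\le\int U_p$ implies $\|\rho-U_p\|_1\le2\int(U_p-\rho)_+\le C\|\rho-U_p\|_m$. ∎

For $R\ge4$ let $\zeta(x)=\min\{1,(R/|x|)^{5/2}\}$, and define $\varphi$ by $\nabla\varphi=\zeta x$ and $\varphi(0)=0$. Then $\varphi\in W^{2,\infty}$ is strictly increasing in $|x|$ and equals $|x|^2/2$ on $B_R$. Moreover,
$$
|\nabla\varphi|\le R\zeta^{1/2},\qquad 0\le x\cdot\nabla\varphi\le R^2,\qquad \Delta\varphi=(d-\tfrac52)\zeta\ge\tfrac12\zeta\quad\text{outside }B_R .
$$
Define the localised virial
$$
Q[u]=\int u^m\Delta\varphi+\int u\,\nabla Su\cdot\nabla\varphi .
$$

**Lemma 6.** One can fix $R=R(d)$ so that the following holds for small $\varepsilon$. If $0\le u\in L^\infty$, $\int u\le M_c$ and $\|u-U\|_X\le\varepsilon$, then there is $p$ with $|p-p_0|=o(1)$ and
$$
\|u-U_p\|_1^2+\|(u-U_p)\nabla\varphi\|_{2_*}^2\le C\,Q[u].
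$$

*Proof.* Put $u_1=u\mathbf 1_{B_R}$, $u_2=u-u_1$, $g=\mathcal G[u_1]\ge0$ and $h=\int\zeta u_2^m$. Until $R$ is fixed, constants do not depend on $R$.

Since $\|u_1-U\|_X\le\varepsilon$, we have $g=o(1)$. Let $p$ be given by Lemma 5 for $u_1$. Then $\|U_p-U\|_X=o(1)$, so $|p-p_0|=o(1)$ and $U_p$ is supported in $B_2$. Consequently
$$
\int u_2+\int_{2<|x|<R}u^m+\|u_1-U_p\|_X^2\le Cg. \tag{9}
$$

Because $\zeta$ is radially nonincreasing,
$$
\begin{aligned}
(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)
&=\tfrac{\zeta(x)+\zeta(y)}2|x-y|^2+\tfrac{\zeta(x)-\zeta(y)}2(|x|^2-|y|^2)\\
&\le\tfrac{\zeta(x)+\zeta(y)}2|x-y|^2 .
\end{aligned}
$$
Let $Y(x)=c_d|x|^{2-d}$ be the kernel of $S$. Symmetrising the second term of $Q$ and using $d=(d-2)/(m-1)$, we get
$$
Q[u]\ge(d-2)g+\frac h2-\frac{d-2}4\iint_{(B_R\times B_R)^c}(\zeta(x)+\zeta(y))\,Y(x-y)\,u(x)u(y).
$$

Pairs with $|x-y|\ge R/2$ contribute at most $CR^{2-d}\int u_2\le CR^{2-d}g$ to the last integral. For the remaining pairs, $|x|,|y|>R/2\ge2$ and $\zeta(x)$, $\zeta(y)$ are comparable. By the Hardy–Littlewood–Sobolev inequality, (3) and (9), these pairs contribute at most
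$$
C\|\zeta^{1/2}u\mathbf 1_{|x|>2}\|_{2_*}^2\le C\Big(\int_{|x|>2}u\Big)^{2/d}\int_{|x|>2}\zeta u^m\le C\varepsilon^{2/d}(g+h).
$$
Choosing $R$ large and then $\varepsilon$ small gives $Q[u]\ge\frac14(g+h)$. The lemma follows from (9) and $\|u_2\nabla\varphi\|_{2_*}^2\le R^2M_c^{2/d}h$. ∎

From now on $R$ is fixed. Put
$$
b=-\frac1{d-2}\int\Psi\,x\cdot\nabla V>0,\qquad \mu=\int|x|^2U,\qquad n_*=\frac{\|\Psi\|_2^2}{d-2}.
$$
For $p=(\ell,a)$ define
$$
\mathcal A_p[v]=\int v(a+\ell y)\Psi(y)\,dy-b\,\ell^{2-d},\qquad
\mathcal B_p[u]=-\int u(x)\,\varphi\Big(\frac{x-a}\ell\Big)dx-\mu\log\ell .
$$

**Lemma 7.** Both $\mathcal A_p[V]$ and $\mathcal B_p[U]$ are strictly decreasing in $|a|$. The first has its unique maximum over $(0,\infty)\times\mathbb R^d$ at $p_0$, with value $n_*$. The second has its unique maximum over $[\frac12,2]\times\mathbb R^d$ at $p_0$.

*Proof.* The convolution of a bounded, strictly radially decreasing function with a nonzero, nonnegative, radially nonincreasing function of compact support is strictly radially decreasing. This proves the first claim and reduces the others to $a=0$. By Newton's theorem,
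$$
\ell^{d-1}\partial_\ell\mathcal A_{(\ell,0)}[V]=(d-2)b-\frac1\omega\int|y|^{2-d}\Psi(y)\Big(\int_{B_{\ell|y|}}U\Big)dy .
$$
This is strictly decreasing in $\ell$. By the choice of $b$ it vanishes at $\ell=1$, and $\mathcal A_{p_0}[V]=n_*$. Finally, $\mathcal B_{(\ell,0)}[U]=-\mu(\frac1{2\ell^2}+\log\ell)$ for $\ell\ge\frac12$. ∎

The time derivative of $\tau\mathcal A_p+\mathcal B_p$ will be expressed through
$$
\mathcal R[u,v]=\int(\Delta v+u)\Psi-\int u^m\Delta\varphi-\int u\nabla v\cdot\nabla\varphi .
$$

**Lemma 8.** Let $u$ be as in Lemma 6, with $\varepsilon$ small, and let $v\in H^2$. Suppose that, for some $\theta\ge0$, the function $p\mapsto\theta\mathcal A_p[v]+\mathcal B_p[u]$ has a critical point at $p_0$. Then
$$
\mathcal R[u,v]\le C\|\Delta v+u\|_2^2 ,
$$
with $C$ independent of $\theta$.

*Proof.* Put $w=Su-v$ and $f=\Delta v+u=-\Delta w$. Then $\|\nabla w\|_{2^*}\le C\|f\|_2$. Since $\nabla\Psi=-U\nabla\varphi$,
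$$
\mathcal R[u,v]=-Q[u]+\int(u-U)\nabla w\cdot\nabla\varphi .
$$
Take $p$ from Lemma 6. As $\|U_p-U\|_{2_*}\le C|p-p_0|$, we obtain
$$
\mathcal R[u,v]\le-Q[u]+C\|f\|_2\big(\sqrt{Q[u]}+|p-p_0|\big). \tag{10}
$$

To estimate $p-p_0$, introduce the linear maps with values in $\mathbb R\times\mathbb R^d$
$$
\mathbf A g=\int\Psi\,(x\cdot\nabla g,\ \nabla g),\qquad \mathbf B g=\int g\,(x\cdot\nabla\varphi,\ \nabla\varphi).
$$
By Lemma 7, the critical point condition reads $\theta\mathbf A(v-V)+\mathbf B(u-U)=0$.

The $C^1$ maps $p\mapsto\mathbf A(V_p-V)$ and $p\mapsto\mathbf B(U_p-U)$ vanish at $p_0$. Using $\partial_\ell V_p|_{p_0}=-\Psi$ and radial symmetry, their Jacobians at $p_0$ are
$$
\operatorname{diag}\Big(\frac d2\|\Psi\|_2^2,\ \Big(\frac1d\int\Psi U\Big)\mathrm{Id}\Big)
\quad\text{and}\quad \operatorname{diag}(2\mu,\ M_c\,\mathrm{Id}).
$$
Both are positive definite. Hence, for small $\varepsilon$ and uniformly in $\theta\ge0$,
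$$
c(1+\theta)|p-p_0|\le|\theta\mathbf A(V_p-V)+\mathbf B(U_p-U)|=|\theta\mathbf A(v-V_p)+\mathbf B(u-U_p)| .
$$
Now $v-V_p=S(u-U_p)-w$. We have $|\mathbf A w|\le C\|f\|_2$ and $|\mathbf B g|\le C\|g\|_1$. Also $|\mathbf A Sg|\le C\|g\|_1$, because $\sup_y\int_{B_1}|x-y|^{1-d}dx<\infty$. Therefore
$$
|p-p_0|\le C\big(\sqrt{Q[u]}+\|f\|_2\big).
$$
Insert this in (10) and apply Young's inequality. ∎

## 4. Proof of Theorem 1

For a solution, define its size $k$ and length scale $\lambda$ by
$$
k(t)=\|u(t)\|_m^m/\|U\|_m^m=\lambda(t)^{2-d}.
$$
For $p=(\ell,a)$ write $u^p(y)=\ell^du(a+\ell y)$ and $v^p(y)=\ell^{d-2}v(a+\ell y)$. This rescaling preserves mass. It multiplies $\|u\|_m^m$, $\mathcal G[u]$ and $\|\nabla(Su-v)\|_2^2$ by $\ell^{d-2}$, and it multiplies $\|\Delta v+u\|_2^2$ by $\ell^d$.

### 4.1. The a priori estimate

**Proposition 9.** A weak solution on $[0,T]$ with regular data and $M\le M_c$ satisfies $\mathcal H[u(t),v(t)]\le C_d\mathcal H[u_0,v_0]$ on $[0,T]$.

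*Proof.* Put $E_0=E[u_0,v_0]\le C\mathcal H[u_0,v_0]$. By (4), $\int_0^TD\le E_0$, and each of the three terms of $E$ in (6) lies in $[0,E_0]$. Since $\|\nabla Su\|_2^2\le Ck$, it suffices to prove
$$
k\le Ck_1,\qquad k_1=\max\{k(0),E_0/\varepsilon\},
$$
for a small $\varepsilon=\varepsilon(d)$.

Suppose $k(t_2)>k_1$, and let $t_1<t_2$ be the last earlier time with $k(t_1)=k_1$. Then $E_0\le\varepsilon k$ on $[t_1,t_2]$. On this interval define
$$
\mathcal L_p(t)=\tau\mathcal A_p[v(t)]+\mathcal B_p[u(t)],\qquad
\mathcal L(t)=\sup\{\mathcal L_p(t):\ \tfrac12\lambda(t)\le\ell\le2\lambda(t),\ a\in\mathbb R^d\}.
$$

*Step 1: the maximisers.* Fix $t$. By Lemma 5 and (6), there is $a_0$ such that the rescaling $(\tilde u,\tilde v)$ of $(u,v)$ by $(\lambda,a_0)$ satisfies
$$
\|\tilde u-U\|_X+\|\nabla(\tilde v-V)\|_2=o(1).
$$
Here the scale given by Lemma 5 is $1+o(1)$ because $\|\tilde u\|_m=\|U\|_m$.

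For $\tilde p=(\tilde\ell,\tilde a)\in[\frac12,2]\times\mathbb R^d$ and $p=(\lambda\tilde\ell,a_0+\lambda\tilde a)$, we have, uniformly in $\tilde p$,
$$
\begin{aligned}
\mathcal L_p+\mu\log\lambda&=\tau k\,\mathcal A_{\tilde p}[\tilde v]+\mathcal B_{\tilde p}[\tilde u]\\
&=\tau k\,\mathcal A_{\tilde p}[V]+\mathcal B_{\tilde p}[U]+(1+\tau k)\,o(1).
\end{aligned}
$$
By Lemma 7, outside any neighbourhood of $p_0$ both $\mathcal A_{\tilde p}[V]$ and $\mathcal B_{\tilde p}[U]$ stay a fixed amount below their maxima. So the supremum $\mathcal L(t)$ is attained, and every maximiser satisfies $|\tilde p-p_0|=o(1)$, uniformly in $\tau k$. In particular,
$$
\mathcal L=\tau k\,(n_*+o(1))+\frac\mu{d-2}\log k+O(1). \tag{11}
$$
A maximiser $p$ is an interior point, and $\|u^p-U\|_X+\|\nabla(v^p-V)\|_2=o(1)$. Hence Lemma 8 applies to $(u^p,v^p)$ with $\theta=\tau\ell^{2-d}$, for a.e. $t$.

*Step 2: the derivative of $\mathcal L$.* For fixed $p$, the equations give
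$$
\partial_t\mathcal L_p=\ell^{-d}\,\mathcal R[u^p,v^p]-\alpha\ell^{2-d}\int v^p\Psi . \tag{12}
$$
Integrating $\int\Psi\Delta v^p$ by parts shows that the right side is continuous in $t$. It is also bounded, uniformly in $a$ and locally uniformly in $\ell$.

Since $\lambda$ is continuous and the maximisers have $\ell/\lambda=1+o(1)$, near any given time $\mathcal L$ is a maximum over a fixed set of parameters. Thus $\mathcal L$ is locally Lipschitz. At a point of differentiability, $\mathcal L'=\partial_t\mathcal L_p$ for any maximiser $p$, because $\mathcal L-\mathcal L_p$ has a local minimum there.

We have $\int v^p\Psi=\int V\Psi+o(1)\ge c>0$. So Lemma 8 and (12) give, a.e.,
$$
\mathcal L'\le C\|\tau v_t+\alpha v\|_2^2-c\alpha k\le C\tau D+\alpha\big(C\alpha\|v\|_2^2-ck\big)\le C\tau D .
$$
The last step uses $\alpha\|v\|_2^2\le2\varepsilon k$.

*Step 3: conclusion.* Integrating gives $\mathcal L(t_2)\le\mathcal L(t_1)+C\tau E_0$. By (11),
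$$
\frac{n_*}2\tau k(t_2)+\frac\mu{d-2}\log\frac{k(t_2)}{k_1}\le C_1\tau k_1+C_1 .
$$
Either $n_*k(t_2)/2\le C_1k_1$, or the logarithmic term is at most $C_1$. In both cases $k(t_2)\le Ck_1$. ∎

### 4.2. Construction of the solution

Let $(u_0,v_0)$ be admissible with $M\le M_c$. Approximate it in $\big(L^1((1+|x|^2)dx)\cap L^m\big)\times H^1$ by regular data with masses $M_n<M_c$. By [BL, Theorem 1] these data have global weak solutions $(u_n,v_n)$.

Proposition 9 bounds $\mathcal H[u_n,v_n]$ uniformly in $n$ and $t$. Fix $T$. By (4), the dissipation integrals and the second moments on $[0,T]$ are uniformly bounded. Since $\|j_n\|_1^2\le M_cD_n$, the fluxes are bounded in $L^2(0,T;L^1)$. Lemma 4(a) and (3) bound $u_n^{m/2}$ in $L^2(0,T;H^1)$, and $u_n$ in $L^2(0,T;W^{1,2_*})\cap L^{r_0}((0,T)\times\mathbb R^d)$.

By the Aubin–Lions lemma, the moment bound and a diagonal argument, a subsequence of $u_n$ converges to some $u$ in $L^1((0,T)\times\mathbb R^d)$ for every $T$. Since $r_0>2$, it also converges in $L^m$ and $L^2$. Linear parabolic theory then gives $v_n\to v$ in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$. Thus $u_n^m\to u^m$ and $u_n\nabla v_n\to u\nabla v$ in $L^1$.

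The weak formulation now shows that $u_n(t)$ converges weakly in $L^1$ and $L^m$ for every $t$. Hence $(u,v)$ is a global weak solution of mass $M$, and (2) follows by lower semicontinuity.

The $L^\infty$ bound for $t\ge t_0$ follows from (2) and Lemma 4(a) on the intervals $[s,s+2]$, $s\ge0$. The assertions for regular data follow from Lemma 4(b). ∎

## 5. Proof of Theorem 2

**Data with negative energy.** Let $s=M/M_c>1$. Then
$$
\mathcal G[sU]=\frac{s^m-s^2}{m-1}\|U\|_m^m<0 .
$$
Approximate $(sU,sV)$ in $X\times\dot H^1$ by a nonnegative radial pair $(\bar u,\bar v)\in C_c^\infty\times C_c^\infty$ of mass $M$. By (6) we may assume that its energy $\bar E$ for $\alpha=0$ is negative. The pair $(\ell^{-d}\bar u(\cdot/\ell),\ell^{2-d}\bar v(\cdot/\ell))$ has energy $\ell^{2-d}(\bar E+\frac\alpha2\ell^2\|\bar v\|_2^2)$, which is negative for small $\ell$.

Now suppose that regular radial data with negative energy have a global weak solution. By uniqueness, the solution is radial. Constants below may depend on the solution but not on time. We discard a null set of times, so that the equations and derivative formulas hold at all times considered.

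Put $F=-E$. Then $F\ge F(0)>0$ and $F'=D$. Since $\int uv\le C\sqrt k\,\|\nabla v\|_2$, the definition of $E$ gives
$$
F+\|\nabla v\|_2^2+\alpha\|v\|_2^2\le Ck. \tag{13}
$$

### 5.1. A virial inequality

Let $S_\alpha=(-\Delta+\alpha)^{-1}$, with kernel $Y_\alpha$, and put $w=S_\alpha u-v$. Then $(-\Delta+\alpha)w=\tau v_t$, so $\|\Delta w\|_2\le\tau\|v_t\|_2$. Completing the square gives
$$
\frac1{m-1}\int u^m-\frac12\int uS_\alpha u\le E .
$$
By scaling, $|x|^{d-2}Y_\alpha(x)=Y_{\alpha|x|^2}(x/|x|)$, which is nonincreasing in $|x|$. Hence $x\cdot\nabla Y_\alpha\le-(d-2)Y_\alpha$. Symmetrising, we obtain
$$
\tfrac12I'=d\int u^m+\int u\,x\cdot\nabla S_\alpha u-\int u\,x\cdot\nabla w\le-(d-2)F-\int u\,x\cdot\nabla w .
$$
Define
$$
\psi(x)=\int_{|x|}^\infty s\,u(s)\,ds=(d-2)Su+x\cdot\nabla Su,\qquad P=\|\psi\|_2 .
$$
The bounds below show that $P$ is finite. Since $\nabla\psi=-xu\in L^2$, we have $-\int u\,x\cdot\nabla w=-\int\psi\Delta w$. Therefore
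$$
\tfrac12I'\le-(d-2)F+P\sqrt{\tau D_2}. \tag{14}
$$
With (4) and the Cauchy–Schwarz inequality, this gives
$$
(d-2)^2F^2\le(I+\tau P^2)\,D. \tag{15}
$$

### 5.2. Dimensions three and four

We have $\psi(x)=\omega^{-1}\int_{|y|>|x|}|y|^{2-d}u(y)\,dy$. Minkowski's inequality gives
$$
P\le C\int|y|^{2-d/2}u\le C(1+I)^{1/4}.
$$
By (14), $\frac d{dt}(1+I)^{3/4}\le C\sqrt D$. Since $\int_0^t\sqrt D\le\sqrt{tF(t)}$, it follows that $1+I\le C(1+t)^{2/3}F^{2/3}$. Then (15) gives
$$
-(F^{-1/3})'\ge c(1+t)^{-2/3}.
$$
This is impossible on $[0,\infty)$.

### 5.3. Dimensions $d\ge5$: slow concentration

Put $\sigma=\frac{d-4}{d-2}\in(0,1)$, so that $\lambda^{4-d}=k^\sigma$ and $\lambda^{-d}=k^{2-\sigma}$. Newton's theorem and the Sobolev inequality give
$$
0\le\psi\le(d-2)Su\le C|x|^{2-d},\qquad \|Su\|_{2^*}^2\le Ck. \tag{16}
$$
Splitting $\int\psi^2$ at $|x|=\lambda$, we get
$$
P^2\le Ck^\sigma. \tag{17}
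$$

Define
$$
N(t)=\sup_{\ell>0}\mathcal A_{(\ell,0)}[v(t)].
$$
By (13) and the Sobolev inequality,
$$
\big|\mathcal A_{(\ell,0)}[v]+b\ell^{2-d}\big|\le C\ell^{1-d/2}\sqrt k. \tag{18}
$$
Thus $0\le N<\infty$, and the supremum can be restricted to $\ell\ge c\lambda$. The functional $\mathcal A_{(\ell,0)}$ is Lipschitz on $L^2$ with constant $\ell^{-d/2}\|\Psi\|_2$. Hence $N$ is locally absolutely continuous, and
$$
|N'|\le Ck^{1-\sigma/2}\|v_t\|_2 . \tag{19}
$$
If the supremum is attained at $\ell$, then more precisely
$$
|N'|\le\ell^{-d/2}\|\Psi\|_2\|v_t\|_2 . \tag{20}
$$

**Lemma 10.** Suppose $\lambda(t_n)\to0$ and $\lambda(t_n)^dD(t_n)\to0$. Then, along a subsequence, the supremum $N(t_n)$ is attained at some $\ell_n$, and
$$
\ell_n^{d-2}N(t_n)\to n_*,\qquad \ell_n^{d-4}P(t_n)^2\to\|\Psi\|_2^2 .
$$

*Proof.* Let $(u_n,v_n)$ be the rescaling of $(u,v)(t_n)$ by $(\lambda_n,0)$, where $\lambda_n=\lambda(t_n)$. Then $\int u_n=M$, $\|u_n\|_m=\|U\|_m$, $\|\nabla v_n\|_2\le C$ and $\mathcal G[u_n]<0$. Put $f_n=\Delta v_n+u_n$ and $j_n=\nabla u_n^m-u_n\nabla v_n$. By (13),
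$$
\|f_n\|_2^2\le C\lambda_n^dD(t_n)+C\lambda_n^2\to0,\qquad \|j_n\|_1^2\le M\lambda_n^{2d-2}D(t_n)\to0 .
$$

*Convergence.* Pass to a subsequence with $u_n\rightharpoonup\rho$ in $L^m$. Then $\rho\ge0$ is radial and $\int\rho\le M$. With $r=|x|$,
$$
\partial_rSu_n=-\frac1{\omega r^{d-1}}\int_{B_r}u_n,\qquad \partial_rv_n=-\frac1{\omega r^{d-1}}\int_{B_r}(u_n-f_n).
$$
Both converge to $\partial_rS\rho$ locally uniformly on $(0,\infty)$. Hence $v_n\rightharpoonup S\rho$ in $\dot H^1$. Integrating the first formula from infinity shows that $Su_n\to S\rho$ pointwise for $r>0$.

By (16), $Su_n\to S\rho$ in $L^q$ for $\frac d{d-2}<q<2^*$. This range contains $m/(m-1)$ and, since $d\ge5$, also $2$. The first exponent gives
$$
\int\rho S\rho=\lim\int u_nSu_n\ge\frac2{m-1}\|U\|_m^m,
$$
so $\rho\ne0$. The second exponent, (16) and the pointwise convergence show that the rescaled functions $\psi_n$ converge in $L^2$ to $(d-2)S\rho+x\cdot\nabla S\rho$.

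*Identification of $\rho$.* The gradients $\nabla u_n^m=j_n+u_n\nabla v_n$ are bounded in $L^1$ on every annulus. By Helly's theorem, a subsequence of $u_n$ converges pointwise and locally boundedly on $(0,\infty)$. Therefore
$$
\partial_r\rho^m=\rho\,\partial_rS\rho\le0\qquad\text{on }(0,\infty).
$$
So $\rho$ is continuous and nonincreasing for $r>0$, and it is positive exactly on some interval $(0,r_*)$. On that interval $h=\frac m{m-1}\rho^{m-1}$ differs from $S\rho$ by a constant.

If $r_*=\infty$, the constant is zero. Then $\rho\ge cr^{-d}$ for large $r$, which contradicts $\rho\in L^1$. Hence $r_*<\infty$, and $h\in H_0^1(B_{r_*})$ is a positive radial weak solution of (7). The exponent in (7) is Sobolev subcritical, so $h$ is classical. Positive radial classical solutions are determined by $h(0)$, and (7) is invariant under $h\mapsto\ell^{2-d}h(\cdot/\ell)$. Thus $\rho=U_{(r_*,0)}$.

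*Conclusion.* It follows that $\|\psi_n\|_2^2\to r_*^{4-d}\|\Psi\|_2^2$. Also, locally uniformly in $\ell$,
$$
\mathcal A_{(\ell,0)}[v_n]\to r_*^{2-d}\mathcal A_{(\ell/r_*,0)}[V].
$$
By Lemma 7, the limit has its unique maximum $n_*r_*^{2-d}>0$ at $\ell=r_*$. The bound (18) controls small and large $\ell$ uniformly in $n$. So for large $n$ the supremum of $\mathcal A_{(\ell,0)}[v_n]$ is attained, the maximisers tend to $r_*$, and the maxima tend to $n_*r_*^{2-d}$. Scaling back proves the lemma. ∎

### 5.4. Dimensions $d\ge5$: conclusion

Let $\kappa=\max\{2,d-4\}<d-2$, and fix $\eta>0$ such that
$$
\gamma:=\frac{(1+\eta)^{3/2}\kappa}{d-2}\in(\sigma,1).
$$
Define
$$
W=\|\Psi\|_2^2\Big(\frac{N+F}{n_*}\Big)^\sigma,\qquad W_1=\sigma\|\Psi\|_2^2\,n_*^{-\sigma}(N+F)^{\sigma-1}|N'| .
$$
Then $W'\le W_1+CF^{\sigma-1}D$.

There is $\varepsilon>0$ such that, whenever $F\le\varepsilon k$ and $D\le\varepsilon k^{2-\sigma}$,
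$$
P^2\le(1+\eta)W,\qquad W_1\le(1+\eta)(d-4)\sqrt W\,\|v_t\|_2 . \tag{21}
$$
Indeed, otherwise take counterexamples $t_n$ with $\varepsilon_n\to0$. Since $k(t_n)\ge F(0)/\varepsilon_n$, Lemma 10 applies. Using (20), $N+F\ge N$ and $\sigma\|\Psi\|_2^2/n_*=d-4$, it gives, as $n\to\infty$,
$$
W\ge(1-o(1))\|\Psi\|_2^2\,\ell_n^{4-d},\qquad W_1\le(1+o(1))(d-4)\|\Psi\|_2\,\ell_n^{2-d/2}\|v_t\|_2 .
$$
Together with the limit for $P$, this yields (21) for large $n$, a contradiction.

Put $Z=I+\tau W+KF^\sigma$. We claim that, for a sufficiently large constant $K$,
$$
(d-2)^2F^2\le(1+\eta)ZD,\qquad Z'\le(1+\eta)\kappa\sqrt{ZD}+CF^{\sigma-1}D \tag{22}
$$
at a.e. time. By (4),
$$
Z'\le2\sqrt{ID_1}+\tau W_1+CF^{\sigma-1}D .
$$
We distinguish three cases.

1. *$F\le\varepsilon k$ and $D\le\varepsilon k^{2-\sigma}$.* The first inequality in (22) follows from (15) and (21). Also $\tau W_1\le(1+\eta)\kappa\sqrt{\tau WD_2}$ by (21), so the second follows by Cauchy–Schwarz.

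2. *$F>\varepsilon k$.* By (17) and (19), $\tau P^2\le C_\varepsilon F^\sigma$ and $\tau W_1\le C_\varepsilon\sqrt{F^\sigma D_2}$. For large $K$ these are at most $KF^\sigma$ and $2\sqrt{KF^\sigma D_2}$ respectively. Again (15) and Cauchy–Schwarz give (22).

3. *$D>\varepsilon k^{2-\sigma}$.* By (13), $ZD\ge c_\varepsilon KF^2$, which gives the first inequality for large $K$. By (19), $|N'|\le C_\varepsilon D$. So $W_1\le C_\varepsilon F^{\sigma-1}D$, which gives the second.

The first inequality in (22) implies $\sqrt{ZD}\le\frac{\sqrt{1+\eta}}{d-2}\,ZD/F$. Inserting this in the second and using $D=F'$, we get
$$
Z'\le\gamma Z\frac{F'}F+CF^{\sigma-1}F',\qquad\text{that is,}\qquad (ZF^{-\gamma})'\le CF^{\sigma-\gamma-1}F' .
$$
Since $\sigma<\gamma$, integration gives $Z\le CF^\gamma$. The first inequality in (22) then yields
$$
F'\ge cF^{2-\gamma}.
$$
As $2-\gamma>1$ and $F(0)>0$, the function $F$ cannot remain finite on $[0,\infty)$. This contradiction proves Theorem 2. ∎

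## References

[BCL] A. Blanchet, J. A. Carrillo, Ph. Laurençot, *Critical mass for a Patlak–Keller–Segel model with degenerate diffusion in higher dimensions*, Calc. Var. PDE 35 (2009); arXiv:0801.2310.

[BL] A. Blanchet, Ph. Laurençot, *The parabolic-parabolic Keller–Segel system with critical diffusion as a gradient flow in $\mathbb R^d$, $d\ge3$*, Comm. PDE 38 (2013), 658–686; arXiv:1203.3573.

[CLLS] E. Carlen, M. Lewin, E. H. Lieb, R. Seiringer, *Stability estimate for the Lane–Emden inequality*, arXiv:2410.20113.

[CLM] J. A. Carrillo, S. Lisini, E. Mainini, *Uniqueness for Keller–Segel-type chemotaxis models*, Discrete Contin. Dyn. Syst. 34 (2014).

[H] T. Hosono, *Global existence for the fully parabolic Keller–Segel system with critical mass on the plane*, arXiv:2602.03768.

[IY] S. Ishida, T. Yokota, *Boundedness in a quasilinear fully parabolic Keller–Segel system via maximal Sobolev regularity*, Discrete Contin. Dyn. Syst. Ser. S 13 (2020).

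[LM] Ph. Laurençot, N. Mizoguchi, *Finite time blowup for the parabolic–parabolic Keller–Segel system with critical diffusion*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 197–220.

[LY] *A Li–Yau and Aronson–Bénilan approach for the Keller–Segel system with critical exponent*, arXiv:2512.17772.

[MR] F. Merle, P. Raphaël, *The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schrödinger equation*, Ann. of Math. 161 (2005).

[W] M. Winkler, *Finite-time blow-up in the higher-dimensional parabolic–parabolic Keller–Segel system*, J. Math. Pures Appl. 100 (2013).
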